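\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{properties}[thm]{Properties}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\zm{\zeta^{\mathfrak{m}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\MT}{MT}

\begin{document}

\title[Reducibility of Euler sums]{Powers of harmonic numbers and\\ the reducibility of Euler sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

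\begin{abstract}
Bailey, Borwein and Girgensohn found that many series involving powers of harmonic numbers are polynomials in Riemann zeta values, and asked whether closed forms always exist. We determine, on the motivic level and in every weight, which of the sums $\sum_n (H_n^{(p)})^m n^{-q}$ have such an evaluation. They are the sums of weight at most $7$ or equal to $9$, together with five classical families. Every other motivic sum of this shape is transcendental over the field generated by motivic classical polylogarithms at algebraic points. The proof rests on an explicit description of the Galois action on Euler sums, in which commutators act by operators of finite rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $H_n^{(p)}=1+2^{-p}+\cdots+n^{-p}$, with $H_0^{(p)}=0$. Given integers $p_1,\ldots,p_m\geq1$ and $q\geq2$, the Euler sums of order $m$ and weight $p_1+\cdots+p_m+q$ are
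\[
S^0(p_1,\ldots,p_m;q)\coloneqq\sum_{n\geq1}\frac{H_{n-1}^{(p_1)}\cdots H_{n-1}^{(p_m)}}{n^q}\,,\qquad
S^1(p_1,\ldots,p_m;q)\coloneqq\sum_{n\geq1}\frac{H_{n}^{(p_1)}\cdots H_{n}^{(p_m)}}{n^q}\,.
\]
The first convention is that of Bailey, Borwein and Girgensohn \cite{BBG94}, and the second is that of Flajolet and Salvy \cite{FS}. We treat them together as $S^\theta$, with $\theta\in\{0,1\}$, and we write $\{p\}^m$ for $p$ repeated $m$ times.

The oldest problem about these numbers is to decide when they are polynomials in Riemann zeta values. Euler evaluated $S^\theta(1;q)$, and gave a formula for $S^\theta(p;q)$ in odd weight; see \cite{BBG95} for a proof. The experiments of \cite{BBG94} produced many further evaluations, such as
\[
S^0(1,1,1;2)=\tfrac{15}{2}\zeta(5)+\zeta(2)\zeta(3)\,.
\]
Many of these were then explained by contour integration in \cite{FS}. For other sums no formula was found, and the following was left open.

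\begin{question}[cf.\ \cite{BBG94,FS}]\label{qu:main}
Do the sums $S^\theta(\{p\}^m;q)$ always have closed forms? If not, which of them do?
\end{question}

The cases $p=1$ and $m=1$ are the two non-alternating classes studied in \cite{BBG94}. For real numbers, excluding even one closed form is a transcendence problem beyond present methods. The standard way to separate off this difficulty is to use motivic multiple zeta values \cite{Brown}. Every Euler sum is an integer combination of multiple zeta values (MZVs), and so has a motivic lift $\cS^\theta$. All consequences of the double shuffle and associator relations hold for these lifts, and Grothendieck's period conjecture predicts that they satisfy exactly the same relations as the real numbers.

A single sum can be tested with Brown's decomposition algorithm \cite{BrownDec} or, in small weight, with the tables of the Data Mine \cite{BBV}. Xu and Wang \cite{XuWang} used the expansion into MZVs to evaluate Euler sums of small weight systematically. Such computations cover only finitely many cases, and $S^0(\{1\}^m;q)$ is a sum of $2^{m-1}$ distinct MZVs, of all depths from $2$ to $m+1$. Our main result answers the motivic form of Question~\ref{qu:main} for all $p$, $m$ and $q$.

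\begin{thm}\label{thm:main}
Let $p,m\geq1$, $q\geq2$ and $\theta\in\{0,1\}$. The motivic Euler sum $\cS^\theta(\{p\}^m;q)$ lies in $\Q[\zm(2),\zm(3),\zm(5),\ldots]$ if and only if one of the following holds:
\begin{enumerate}[\upshape i)]
\item the weight $mp+q$ is at most $7$, or is equal to $9$;
\item $m=1$, and either $p=1$, or $p=q$, or $p+q$ is odd;
\item $m=2$, $q$ is odd, and either $p=1$ or $p=q$.
\end{enumerate}
\end{thm}

The evaluations in this list are known; the content of the theorem is that there are no others. Nor does it help to allow further constants such as $\log 2$ or $\Li_k(\frac12)$.

\begin{cor}\label{cor:polylog}
If $(p,m,q)$ is not in the list of Theorem~\ref{thm:main}, then $\cS^\theta(\{p\}^m;q)$ is transcendental over the field generated by the motivic polylogarithms $\Li_k^{\mathfrak m}(\alpha)$, with $k\geq1$ and $\alpha$ algebraic. Under the period conjecture for mixed Tate motives over number fields, the same holds for the real number $S^\theta(\{p\}^m;q)$ and the values $\Li_k(\alpha)$.
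\end{cor}

The motivic Galois group acts on Riemann zeta values through an abelian quotient, so it is enough to find a commutator which moves the given sum. We show that the contributions of the many MZVs in an Euler sum combine into a formula with very few terms. For a suitable commutator the result is a combination of convergent Euler sums whose coefficients have constant sign, and it is therefore non-zero. The remaining cases are reduced to these by one more derivation, or are settled in small weight.

\medskip
Section~\ref{sec:motivic} recalls what we need about motivic MZVs. In Section~\ref{sec:action} we compute the Galois action on the generating series of all Euler sums. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class}, using three explicit calculations which are carried out in Section~\ref{sec:technical}. We finish in Section~\ref{sec:applications} with Corollary~\ref{cor:polylog}, and with an application to sums whose exponents $p_i$ are not all equal. For these we do not obtain a full classification, but we show that no sum of order at least two with $3\leq\min_i p_i<q$ reduces to Riemann zeta values.

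\section{Motivic multiple zeta values and their derivations}\label{sec:motivic}

\subsection{Motivic multiple zeta values}
Our convention is
\[
\zeta(k_1,\ldots,k_d)=\sum_{0<n_1<\cdots<n_d}n_1^{-k_1}\cdots n_d^{-k_d}\,.
\]
Let $a,b$ be non-commuting letters, and put $z_k=ba^{k-1}$. The graded algebra $\cH$ of motivic MZVs \cite{Brown} is spanned by elements $\zm(w)$, one for each word $w$ in $a$ and $b$. We write $\zm(k_1,\ldots,k_d)=\zm(z_{k_1}\cdots z_{k_d})$.

\begin{properties}\label{props}
We use the following facts.
\begin{enumerate}[i)]
\item (Period map) There is a ring homomorphism $\per\colon\cH\to\R$, which sends $\zm(k_1,\ldots,k_d)$ to $\zeta(k_1,\ldots,k_d)$ when $k_d\geq2$.
\item (Shuffle) The map $\zm$ is a homomorphism for the shuffle product, and $\zm(a)=\zm(b)=0$. In particular
\begin{equation}\label{eqn:reg}
\zm(a^iz_{k_1}\cdots z_{k_d})=\sum_{i_1+\cdots+i_d=i}\binom{-k_1}{i_1}\cdots\binom{-k_d}{i_d}\zm(k_1+i_1,\ldots,k_d+i_d)\,.
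\end{equation}
\item (Double shuffle) The regularised double shuffle relations \cite{IKZ} hold in $\cH$ \cite{Racinet,Souderes}. Modulo products, the shuffle and stuffle regularisations agree on all words $z_{k_1}\cdots z_{k_d}$ other than the powers of $z_1$.
\item (Dimensions, \cite{Brown}) We have $\sum_N\dim\cH_N\,X^N=(1-X^2-X^3)^{-1}$. The elements $\zm(2),\zm(3),\zm(5),\ldots$ are algebraically independent, and $\zm(2k)\in\Q\,\zm(2)^k$.
\end{enumerate}
\end{properties}

We call an element of $\cH$ \emph{reducible} if it is a polynomial in the $\zm(k)$. The double shuffle relations imply Euler's theorem that $\zm(j,k)$ is reducible when $j+k$ is odd, with
\begin{equation}\label{eqn:euler}
\zm(j,k)\equiv\frac12\bigg((-1)^k\binom{j+k}{j}-1\bigg)\zm(j+k)\pmod{\text{products}}\,.
\end{equation}
They also imply that each $\zm(1,\ldots,1,k)$ is reducible \cite{Li}.

\subsection{The derivations}
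For each odd $\ell\geq3$, fix a linear form on $\cH_\ell$ which vanishes on products and sends $\zm(\ell)$ to $1$. Denote its value on $\zm(w)$ by $\sigma_\ell(w)$, taken to be zero unless $w$ has length $\ell$, and put
\[
\sigma_\ell=\sum_w\sigma_\ell(w)\,w\in\Q\langle a,b\rangle\,.
\]
By the shuffle relations $\sigma_\ell$ is a Lie polynomial. Its degree is odd, so it is invariant under reversal of words. Contracting the infinitesimal coaction with this linear form gives a derivation $\partial_\ell$ of $\cH$, which lowers the weight by $\ell$. Goncharov's formula for the coaction \cite{Goncharov,Brown} then takes the following form, which goes back to Ihara.

\begin{thm}[{\cite[\S\S2--3]{Brown}}]\label{thm:coaction}
Let $\Phi=\sum_w\zm(w)\,w$, and let $D_\ell$ be the derivation with $D_\ell(a)=0$ and $D_\ell(b)=[\sigma_\ell,b]$. Then, with $\partial_\ell$ acting on coefficients,
\[
\partial_\ell\Phi=D_\ell\Phi+\Phi\,\sigma_\ell\,.
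\]
\end{thm}

In particular $\partial_\ell\zm(k)$ is $1$ if $k=\ell$, and is $0$ otherwise. Call $\xi\in\cH$ \emph{obstructed} if
\[
[\partial_3,\partial_\ell]\,\partial_{\ell_1}\cdots\partial_{\ell_r}\,\xi\neq0
\]
for some $r\geq0$ and some odd $\ell,\ell_1,\ldots,\ell_r\geq3$. If some $\partial_\ell\xi$ is obstructed, then so is $\xi$.

\begin{lem}\label{lem:obstructed}
An obstructed element is not reducible.
\end{lem}
\begin{proof}
The $\partial_\ell$ preserve the polynomial ring $\Q[\zm(2),\zm(3),\zm(5),\ldots]$. They act on it as partial derivatives, and so they commute there.
\end{proof}

\section{The Galois action on Euler sums}\label{sec:action}

\subsection{A generating series}
Let $R=\Q[t_1,t_2,\ldots]$, with $t_p$ of degree $p$, and let $s$ be a variable of degree $-1$. For $f\in R[[s]]$ we write $f_k$ for the coefficient of $s^k$. Let $V$ be the space of finite sums of homogeneous elements of $R[[s]]$. It contains
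\[
M\coloneqq\exp\Big(\sum_{p\geq1}t_ps^p\Big)=\sum_{k\geq0}M_ks^k\,.
\]
We let $a$ and $b$ act on $V$ by the $R$-linear operators of degree one
\[
af=\sum_{k\geq1}f_{k+1}s^k\,,\qquad bf=f_1M\,.
\]
Define $E(f)\in\cH[[t_1,t_2,\ldots]]$ to be the constant term in $s$ of $\Phi f$. The series $af$ has no constant term, so only the empty word and the words beginning with $b$ contribute. Thus
\[
E(f)=f_0+\sum_{d\geq1}\ \sum_{k_1,\ldots,k_d\geq1}\zm(k_1,\ldots,k_d)\,M_{k_1}\cdots M_{k_{d-1}}f_{k_d}\,.
\]
If $f_1=0$, all MZVs here are convergent. Expanding $\prod_{j<n}M(1/j)$ then gives
\begin{equation}\label{eqn:period}
\per E(f)=f_0+\sum_{k\geq2}f_k\sum_{n\geq1}\frac{1}{n^k}\exp\Big(\sum_{p\geq1}t_pH^{(p)}_{n-1}\Big)\,.
\end{equation}
The motivic Euler sums are
\begin{equation}\label{eqn:defS}
\cS^\theta(p_1,\ldots,p_m;q)\coloneqq\frac{\partial^m}{\partial t_{p_1}\cdots\partial t_{p_m}}E(M^\theta s^q)\Big|_{t=0}\,.
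\end{equation}
This is the usual expansion of $S^\theta(p_1,\ldots,p_m;q)$ by the stuffle product, with $\zm$ in place of $\zeta$.

\subsection{The action of the derivations}
For a polynomial $c=\sum c_{ij}u^iv^j$ in $R[u,v]$, put $\langle c\rangle=\sum c_{ij}a^iba^j$. This is an operator of finite rank, with
\begin{equation}\label{eqn:kernel}
\langle c\rangle f=\sum_{i,j}c_{ij}f_{j+1}\,a^iM\,.
\end{equation}
Let $\mu_y$ be the linear map which replaces $y^j$ by $M_{j+1}$. Since $ba^jb=M_{j+1}b$, we have
\[
\langle c\rangle\langle c'\rangle=\big\langle\mu_y\big(c(u,y)c'(y,v)\big)\big\rangle\,.
\]
For the same reason $\sigma_\ell$ acts on $V$ as $\langle c_\ell\rangle$, where
\begin{equation}\label{eqn:cl}
c_\ell(u,v)=\sum\sigma_\ell(a^iz_{k_1}\cdots z_{k_d})\,M_{k_1}\cdots M_{k_{d-1}}\,u^iv^{k_d-1}\,.
\end{equation}
Giving $u$ and $v$ degree one, $c_\ell$ is homogeneous of degree $\ell-1$. It is symmetric in $u$ and $v$, by reversal invariance. By \eqref{eqn:reg}, it equals $(u-v)^{\ell-1}$ at $t=0$. We set
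\[
r_\ell(u)\coloneqq\sum_{p=1}^{\ell-1}(-1)^p\binom{\ell-1}{p-1}t_p\,u^{\ell-p}\,,\qquad T_\ell\coloneqq\langle c_\ell\rangle+r_\ell(a)\,.
\]

\begin{lem}\label{lem:commute}
There is $\lambda_\ell\in R$, homogeneous of degree $\ell$, such that $T_\ell b=bT_\ell=\lambda_\ell b$.
\end{lem}
\begin{proof}
Let $\rho(u)=\mu_y\big(c_\ell(u,y)\big)$. Then $\langle c_\ell\rangle b=\rho(a)b$, and by symmetry $b\langle c_\ell\rangle=b\rho(a)$. It therefore suffices to show that $\rho(u)+r_\ell(u)$ does not depend on $u$. By \eqref{eqn:cl} and \eqref{eqn:reg},
\[
\rho(u)=\sum\sigma_\ell(z_{k_1}\cdots z_{k_d})\,\widetilde M_{k_1}\cdots\widetilde M_{k_d}\,,\qquad\text{where}\quad\widetilde M(s)=M\Big(\frac{s}{1+us}\Big)\,.
\]
We have $\widetilde M=\exp\big(\sum_k\tilde t_ks^k\big)$, with $\tilde t_k=\sum_{p\leq k}(-1)^{k-p}\binom{k-1}{p-1}t_pu^{k-p}$. In the stuffle algebra, Hoffman's formula for symmetric sums \cite{Hoffman} reads
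\[
\sum_{d\geq0}\ \sum_{k_1,\ldots,k_d\geq1}\widetilde M_{k_1}\cdots\widetilde M_{k_d}\,z_{k_1}\cdots z_{k_d}=\exp_*\Big(\sum_{k\geq1}\tilde t_kz_k\Big)\,.
\]
By Properties~\ref{props}\,iii), the form $\sigma_\ell$ vanishes on non-trivial stuffle products once its value on $z_1^\ell$ has been corrected. Hence $\rho(u)=\tilde t_\ell+\kappa\,\tilde t_1^{\,\ell}$ for some $\kappa\in\Q$. Finally $\tilde t_1=t_1$, and $\tilde t_\ell=t_\ell-r_\ell(u)$ because $\ell$ is odd.
\end{proof}

\begin{prop}\label{prop:action}
For every $f\in V$ and every odd $\ell\geq3$, we have $\partial_\ell E(f)=E(T_\ell f)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:commute}, $[\sigma_\ell,b]=-[r_\ell(a),b]$ as operators on $V$. Also $[r_\ell(a),a]=0$. Hence $D_\ell w$ acts on $V$ as $-[r_\ell(a),w]$, for every word $w$. Theorem~\ref{thm:coaction} gives
\[
(\partial_\ell\Phi)f=-r_\ell(a)\Phi f+\Phi T_\ell f\,.
\]
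Since $r_\ell(0)=0$, the first term on the right has no constant term.
\end{proof}

\begin{remark}
The operators $a$ and $b$ are the residues of a generalised hypergeometric equation of unbounded order, and Lemma~\ref{lem:commute} reflects its rigidity. The principle that Galois symmetries act on a rigid representation by conjugation is well known; compare Marin \cite{Marin}.
\end{remark}

\subsection{Commutators}
For even $N=\ell+3\geq8$, put $K_N\coloneqq[T_3,T_\ell]$. Proposition~\ref{prop:action} gives
\begin{equation}\label{eqn:K}
[\partial_3,\partial_\ell]E(f)=E(K_Nf)\,.
\end{equation}
As $r_3(a)$ and $r_\ell(a)$ commute, we have $K_N=\langle d_N\rangle$, where
\begin{equation}\label{eqn:dN}
\begin{aligned}
d_N(u,v)={}&\mu_y\big(c_3(u,y)c_\ell(y,v)-c_\ell(u,y)c_3(y,v)\big)\\
&+\big(r_3(u)-r_3(v)\big)c_\ell(u,v)-\big(r_\ell(u)-r_\ell(v)\big)c_3(u,v)\,.
\end{aligned}
\end{equation}
This polynomial is antisymmetric, is homogeneous of degree $N-1$, and vanishes at $t=0$. Lemma~\ref{lem:commute} shows that $K_Nb=bK_N=0$. In other words,
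\begin{equation}\label{eqn:constraints}
K_NM=0\,,\qquad\text{and}\qquad(K_Nf)_1=0\quad\text{for all }f\in V\,.
\end{equation}
In particular, \eqref{eqn:period} always applies to $K_Nf$.

\begin{lem}\label{lem:linear}
For $q\geq2$ and $\theta\in\{0,1\}$ we have
\[
K_N(M^\theta s^q)=\sum_{0\leq i<N-q}\delta_i\,a^iM\,,
\]
where $\delta_i\in R$ is homogeneous of degree $N-q-i$. If $p=N-q-i$, the coefficient of $t_p$ in $\delta_i$ is $\omega_{i,p-1,q-1}$. Here the numbers $\omega_{i,k,j}$, for $i+k+j=\ell+1$, are alternating in their three indices, and
\[
\omega_{0,1,\ell}=\ell-3\,,\qquad
\omega_{0,k,j}=(-1)^j\frac{k-j}{\ell+1}\binom{\ell+1}{j}\,,\qquad
\omega_{1,k,j}=2(-1)^{j+1}\binom{\ell}{j}
\]
for $k,j\geq2$. Thus $\omega_{i,k,j}\neq0$ whenever the indices are distinct and one of them is $0$ or $1$.
\end{lem}

The proof is given in Section~\ref{sec:linear}.

\section{The classification}\label{sec:class}

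Throughout this section we fix $p$, and we put $t_p=x$ and $t_j=0$ for $j\neq p$. We also fix $\theta$, and write
\[
M=e^{xs^p}\,,\qquad f=M^\theta s^q\,,\qquad E(f)=\sum_{m\geq0}\cS^\theta(\{p\}^m;q)\frac{x^m}{m!}\,.
\]
We say that $(p,m,q)$ is obstructed if $\cS^\theta(\{p\}^m;q)$ is. By \eqref{eqn:K}, this holds as soon as the coefficient of $x^m$ in some $E(K_Nf)$ is non-zero.

\subsection{Positivity and reduction}

\begin{lem}\label{lem:positive}
Let $g$ be homogeneous with $g_1=0$, and write its non-zero coefficients as $g_k=\gamma_kx^{h_k}$ with $\gamma_k\in\Q$. The coefficient of $x^m$ in $E(g)$ is non-zero in each of the following cases:
\begin{enumerate}[\upshape i)]
\item $g_0\neq0$ and $m=h_0$;
\item there is a non-zero $g_k$ with $k\geq2$ and $h_k\leq m$, and all such $\gamma_k$ have the same sign.
\end{enumerate}
\end{lem}
\begin{proof}
By homogeneity $h_k$ increases strictly with $k$. In the first case the coefficient is therefore $\gamma_0$. In the second, by \eqref{eqn:period}, its period is
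\[
\sum_{k\geq2,\ h_k\leq m}\frac{\gamma_k}{(m-h_k)!}\,S^0(\{p\}^{m-h_k};k)\,,
\]
and every Euler sum appearing here is positive.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\ell$ be odd, with $p<\ell<q$. If $(p,m-1,q-\ell+p)$ is obstructed, then so is $(p,m,q)$.
\end{lem}
\begin{proof}
The degree of $c_\ell$ in $v$ is $\ell-1$, and $f_k=0$ for $k\leq\ell$. So $\langle c_\ell\rangle f=0$ by \eqref{eqn:kernel}, and $T_\ell f=r_\ell(a)f$. Proposition~\ref{prop:action} now gives
\[
\partial_\ell\,\cS^\theta(\{p\}^m;q)=(-1)^pm\binom{\ell-1}{p-1}\cS^\theta(\{p\}^{m-1};q-\ell+p)\,.\qedhere
\]
\end{proof}

We need two further calculations, which are made in Sections~\ref{sec:odd} and~\ref{sec:eight}.

\begin{lem}\label{lem:odd}
Let $p=1$, let $q\geq5$ be odd, and put $\eps=2\theta-1$. Then
\[
K_{q+3}f=\frac{q-3}{24}\Big((q+6\eps)\,x^3M-6(q+2\eps)\,x^2aM+12q\,x\,a^2M\Big)\,.
\]
\end{lem}

\begin{lem}\label{lem:eight}
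Write $[ij]=u^iv^j-u^jv^i$. At $x=1$, the polynomial $d_8$ is
\begin{align*}
&\tfrac{109}{720}[01]-\tfrac{43}{48}[02]+\tfrac74[03]-\tfrac1{12}[04]+[05]\\
&\qquad+\tfrac53[12]-\tfrac83[13]-\tfrac32[14]-2[15]-\tfrac52[23]+5[24]&&\text{if }p=1\,,\\[1ex]
&{-\tfrac{29}{6}}[01]+9[03]+2[05]-10[12]-20[23]&&\text{if }p=2\,,\\[1ex]
&\tfrac{25}{2}[01]-5[04]+20[13]&&\text{if }p=3\,.
\end{align*}
\end{lem}

The powers of $x$ are recovered by homogeneity.

\subsection{Ordinary harmonic numbers}

\begin{prop}\label{prop:p1}
Every triple $(1,m,q)$ outside the list of Theorem~\ref{thm:main} is obstructed.
\end{prop}
\begin{proof}
Here $a^iM=\sum_{k\geq1}x^{k+i}s^k/(k+i)!$ for $i\geq1$.

\smallskip\noindent\emph{Case $q\in\{2,3,4\}$.}
By Lemma~\ref{lem:eight} and \eqref{eqn:kernel}, we have $K_8f=\sum_i\delta_i\,a^iM$, with the following values at $x=1$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{cc|cccccc}
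\theta&q&\delta_0&\delta_1&\delta_2&\delta_3&\delta_4&\delta_5\\\hline
0&2&\frac{109}{720}&0&-\frac53&\frac83&\frac32&2\\
0&3&-\frac{43}{48}&\frac53&0&\frac52&-5&0\\
0&4&\frac74&-\frac83&-\frac52&0&0&0\\
1&2&\frac{19}{120}&0&-\frac{25}{12}&\frac{31}{6}&-\frac72&2\\
1&3&\frac{47}{48}&-\frac{25}{12}&0&\frac52&-5&0\\
1&4&\frac{13}{6}&-\frac{31}{6}&\frac52&0&0&0
\end{array}
\]
The constant term of $K_8f$ is a non-zero multiple of $x^{8-q}$. For $k\geq1$, the coefficient of $s^k$ is $x^{8-q+k}/k!$ times
\begin{equation}\label{eqn:signs}
\delta_0+\sum_{i\geq1}\frac{\delta_i}{(k+1)\cdots(k+i)}\,.
\end{equation}
We claim that \eqref{eqn:signs} has the sign of $\delta_0$ for all $k\geq2$. The terms of the opposite sign decrease in absolute value as $k$ grows. At $k=2$ their total absolute values are, row by row,
\[
\tfrac{5}{36}\,,\quad\tfrac{43}{72}\,,\quad\tfrac{79}{72}\,,\quad\tfrac{11}{60}\,,\quad\tfrac{17}{24}\,,\quad\tfrac{31}{18}\,.
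\]
Each is less than $|\delta_0|$, except in the fourth row. There the total is $\frac{13}{120}<\frac{19}{120}$ at $k=3$, while at $k=2$ we have $\frac{19}{120}+\frac{31}{360}>\frac{11}{60}$. This proves the claim. Lemma~\ref{lem:positive} now covers weight $8$ and all weights at least $10$.

\smallskip\noindent\emph{Case $q\geq6$ even.}
Take $N=q+2$. Lemma~\ref{lem:linear} gives $\delta_1=-(q-4)x$, and \eqref{eqn:constraints} determines $\delta_0$. We find
\[
K_{q+2}f=(q-4)\big(\tfrac12x^2M-x\,aM\big)=\frac{q-4}{2}\Big(x^2+\sum_{k\geq2}\frac{k-1}{(k+1)!}\,x^{k+2}s^k\Big)\,.
\]
Lemma~\ref{lem:positive} covers $m=2$ and $m\geq4$. For $m=3$ and $q\geq8$, Lemma~\ref{lem:reduce} with $\ell=q-5$ reduces us to $(1,2,6)$. The triple $(1,3,6)$ has weight $9$.

\smallskip\noindent\emph{Case $q\geq5$ odd.}
Expanding Lemma~\ref{lem:odd} gives
\[
K_{q+3}f=\frac{q-3}{24}\Big((q+6\eps)x^3+\sum_{k\geq2}\frac{(k-1)\big((q+6\eps)(k-2)+24\eps\big)}{(k+2)!}\,x^{k+3}s^k\Big)\,.
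\]
The constant term and the coefficient of $s^2$ are non-zero, which covers $m=3$ and $m=5$. If $q=5$, every coefficient with $k\geq2$ has the sign of $\eps$, which covers all $m\geq5$; the triple $(1,4,5)$ has weight $9$. Finally let $q\geq7$, with $m=4$ or $m\geq6$. Then Lemma~\ref{lem:reduce} with $\ell=q-4$ reduces us to $(1,m-1,5)$.
\end{proof}

\subsection{Higher harmonic numbers}

\begin{prop}\label{prop:p2}
Every triple $(p,m,q)$ with $p\geq2$ outside the list of Theorem~\ref{thm:main} is obstructed.
\end{prop}
\begin{proof}
We go through the pairs $(p,q)$, and write $\doteq$ for equality up to a non-zero rational factor.

\smallskip\noindent\emph{Case 1: $p+q\geq8$ is even and $p\neq q$.}
By Lemma~\ref{lem:linear}, $K_{p+q}f\doteq xM$. Lemma~\ref{lem:positive} covers all $m\geq1$.

\smallskip\noindent\emph{Case 2: $p+q$ is odd and $p,q\geq3$; or $(p,q)=(4,2)$; or $q=2$ and $p\geq5$ is odd.}
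Put $i=1$, $2$ or $3$ respectively, and $N=p+q+i$. Then $N\geq8$ is even and $i\leq p-2$. The indices $i,p-1,q-1$ are distinct, and one of them is $1$. By Lemma~\ref{lem:linear},
\[
K_Nf\doteq x\,a^iM=\sum_{k\geq1}\frac{x^{k+1}s^{pk-i}}{k!}\,.
\]
Lemma~\ref{lem:positive} covers all $m\geq2$.

\smallskip\noindent\emph{Case 3: $p=q\geq3$.}
Let $N$ be the even member of $\{3p,3p+1\}$. Since $d_N$ is divisible by $x$ and $N<4p$, the operator $K_N$ kills every series divisible by $s^{3p}$. It also kills constants. The relation $K_NM=0$ therefore reads $K_Ns^p=-\frac12xK_Ns^{2p}$, and so
\[
K_Nf=\big(\theta-\tfrac12\big)\,x\,K_Ns^{2p}\,.
\]
By Cases 1 and 2 for the pair $(p,2p)$, we get $K_Nf\doteq x^2M$ if $p$ is even, and $K_Nf\doteq x^2aM$ if $p$ is odd. This covers $m\geq2$ and $m\geq3$ respectively.

\smallskip
In the remaining cases $t_1=0$, and the formula \eqref{eqn:c3} for $c_3$ gives
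\begin{equation}\label{eqn:T3}
T_3g=g_3M-2g_2\,aM+2t_2\,ag\qquad\text{whenever }g_1=0\,.
\end{equation}

\smallskip\noindent\emph{Case 4: $(p,q)=(3,2)$.}
By Lemma~\ref{lem:eight}, $K_8f=\alpha x^2M-20x\,a^3M$, where $\alpha=\frac{25}{2}-5\theta$. The constant term covers $m=2$. By \eqref{eqn:T3}, $T_3K_8f=(\alpha-10)x^3M\doteq x^3M$. Hence $\partial_3E(K_8f)$ has a non-zero coefficient of $x^m$ for every $m\geq3$, and so does $E(K_8f)$.

\smallskip\noindent\emph{Case 5: $p=2$ and $q\in\{2,4\}$.}
Put
\[
G\coloneqq a^3M-\tfrac12x\,aM=-\sum_{k\geq2}\frac{k-1}{2\,(k+1)!}\,x^{k+1}s^{2k-1}\,.
\]
By Lemma~\ref{lem:positive}, the coefficient of $x^h$ in $E(G)$ is non-zero for all $h\geq3$. By Lemma~\ref{lem:eight}, we have $K_8f=x^{4-q/2}g$, where $g=\alpha M+\beta x^{-1}a^2M$ and
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
(q,\theta)&(2,0)&(2,1)&(4,0)&(4,1)\\\hline
(\alpha,\beta)&(-\frac{29}{6},10)&(\frac{31}{6},-10)&(9,-20)&(11,-20)
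\end{array}
\]
Equation \eqref{eqn:T3} gives $T_3g=2\beta G$. So the coefficient of $x^h$ in $E(g)$ is non-zero for $h\geq3$. For $h=0,1,2$, using $\zeta(2,2)=\frac34\zeta(4)$, its period is respectively
\[
\alpha\,,\qquad\tfrac12(2\alpha+\beta)\zeta(2)\,,\qquad\tfrac1{24}(30\alpha+13\beta)\zeta(4)\,.
\]
None of these vanishes for the four pairs in the table. This covers every weight $2m+q\geq8$.

\smallskip\noindent\emph{Case 6: $p=2$ and $q\geq3$ is odd.}
Take $N=q+5$. In Lemma~\ref{lem:linear} only $\delta_1$ and $\delta_3$ can be non-zero, and $\delta_3=\omega_{3,1,q-1}x\neq0$. The condition \eqref{eqn:constraints} forces $K_Nf\doteq xG$, which covers all $m\geq4$. For $m=2$ and $q\geq7$, Lemma~\ref{lem:reduce} with $\ell=q-4$ reduces us to $(2,1,6)$, which is in Case 1. For $m=3$ and $q\geq5$, it reduces us with $\ell=q-2$ to $(2,2,4)$, which is in Case 5. The other triples with $m\in\{2,3\}$ have weight $7$ or $9$.

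\smallskip
These cases exhaust the pairs $p,q\geq2$. Outside Case 1, the triple $(p,1,q)$ is always in the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:p1} and~\ref{prop:p2} and Lemma~\ref{lem:obstructed}, the sums outside the list are not reducible.

Conversely, in weights $3,4,5,6,7,9$ there are respectively $1,1,2,2,3,5$ monomials in $\zm(2)$ and the odd zeta values. By Properties~\ref{props}\,iv) they span $\cH$ in these weights, which gives i). For ii) and iii) we use
\begin{align*}
\cS^\theta(p;q)&=\zm(p,q)+\theta\,\zm(p+q)\,,\\
\cS^\theta(p,p;q)&=2\zm(p,p,q)+\zm(2p,q)+\theta\big(2\zm(p,p+q)+\zm(2p+q)\big)\,.
\end{align*}
In the listed cases, each MZV on the right is a double zeta value of odd weight, or has the form $\zm(1,\ldots,1,k)$ or $\zm(k,\ldots,k)$. The first two kinds are reducible as recalled in Section~\ref{sec:motivic}, and the last is reducible by the stuffle product.
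\end{proof}

\begin{remark}
In weight $8$ the method also identifies the irreducible part. The kernel of $[\partial_3,\partial_5]$ on $\cH_8$ consists of the reducible elements, and $[\partial_3,\partial_5]\zm(2,6)=2$. The first column of the table in Proposition~\ref{prop:p1} thus shows that
\[
\cS^1(\{1\}^6;2)-57\,\zm(2,6)\,,\qquad\cS^1(\{1\}^5;3)-\tfrac{235}{4}\zm(2,6)\,,\qquad\cS^1(\{1\}^4;4)-26\,\zm(2,6)
\]
are reducible.
\end{remark}

\section{Computation of the commutators}\label{sec:technical}

\subsection{The linear terms}\label{sec:linear}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
The shape of $K_N(M^\theta s^q)$ follows from \eqref{eqn:kernel}, because $d_N$ is homogeneous and vanishes at $t=0$. For the same reason, the part of $\delta_i$ which is linear in the $t_p$ does not depend on $\theta$. It equals the linear part of the coefficient of $u^iv^{q-1}$ in $d_N$.

To first order in the $t_p$, the map $\mu_y$ sends $y^{p-1}$ to $t_p$, and $r_\ell(u)=t_\ell-\mu_y\big((u-y)^{\ell-1}\big)$. To the same order, \eqref{eqn:dN} becomes $d_N=\mu_y(\omega)$, where
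\begin{align*}
\omega={}&(y-v)^{\ell-1}\big((u-y)^2-(u-v)^2\big)+(u-y)^{\ell-1}\big((u-v)^2-(y-v)^2\big)\\
&+(u-v)^{\ell-1}\big((y-v)^2-(u-y)^2\big)\\
={}&(y-v)^\ell(y+v-2u)+(u-y)^\ell(u+y-2v)+(v-u)^\ell(v+u-2y)\,.
\end{align*}
(Up to sign, this is the familiar depth two part of the Ihara bracket of $\sigma_3$ and $\sigma_\ell$; see \cite{Ihara}.) Let $\omega_{i,k,j}$ be the coefficient of $u^iy^kv^j$. It is alternating in $i,k,j$, since $\ell$ is odd. If $k,j\geq2$, only the first summand of the last line contributes. This gives
\[
\omega_{0,k,j}=(-1)^j\bigg(\binom{\ell}{j}-\binom{\ell}{j-1}\bigg)\,,\qquad\omega_{1,k,j}=-2(-1)^j\binom{\ell}{j}\,,
\]
which are the stated values. The monomial $yv^\ell$ has coefficient $\ell-1$ in the first summand and $-2$ in the third, so $\omega_{0,1,\ell}=\ell-3$.
\end{proof}

\subsection{The quadratic term for ordinary harmonic numbers}\label{sec:odd}
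Put $Z_0=b$ and $Z_{j+1}=[Z_j,a]$. Since $\zm(1,2)=\zm(3)$, we have $\sigma_3=Z_2+[Z_0,Z_1]$. Hence
\begin{equation}\label{eqn:c3}
c_3=(u-v)^2+M_1(u+v)-2M_2\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Here $\ell=q$ and $M_k=x^k/k!$, while $r_3=-xu^2$ and $r_q=-xu^{q-1}$. Write
\[
c_q=(u-v)^{q-1}+x\,e(u,v)+O(x^2)\,,\qquad e(u,v)=\sum_ie_i\,u^iv^{q-2-i}\,,
\]
so that $e_i=\sigma_q(a^iz_1z_{q-1-i})$. By \eqref{eqn:reg} and \eqref{eqn:euler},
\[
e_0=\frac{q-1}{2}\,,\qquad e_1=-\sigma_q(z_2z_{q-2})-(q-2)e_0=\frac{-q^2+5q-2}{4}\,.
\]
The coefficient of $x^2$ in $\mu_y\big(c_3(u,y)c_q(y,v)\big)$ is
\[
\big(uv^{q-1}+e_0u^2v^{q-2}\big)+\tfrac12\big({-2}uv^{q-1}-(q-1)u^2v^{q-2}\big)=0\,.
\]
The same holds with $u$ and $v$ exchanged. By \eqref{eqn:dN}, the coefficient of $x^2$ in $d_{q+3}$ is therefore
\[
(u+v)\big(u^{q-1}-v^{q-1}-(u-v)e(u,v)\big)\,.
\]
Its coefficient of $uv^{q-1}$ is $e_1-1=-\frac14(q-2)(q-3)$. The coefficient of $uv^q$ in $d_{q+3}$ is $\omega_{1,0,q}x=-(q-3)x$. Since $f=s^q+\theta xs^{q+1}+\cdots$, equation \eqref{eqn:kernel} gives
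\[
\delta_1=-\tfrac14(q-3)(q-2+4\theta)x^2=-\tfrac14(q-3)(q+2\eps)x^2\,.
\]
By Lemma~\ref{lem:linear}, $\delta_2=\omega_{2,0,q-1}x=\frac12q(q-3)x$. Finally \eqref{eqn:constraints} says that $\delta_0+\frac12x\delta_1+\frac16x^2\delta_2=0$, and so $\delta_0=\frac1{24}(q-3)(q+6\eps)x^3$.
\end{proof}

\subsection{The commutator of weight eight}\label{sec:eight}

\begin{proof}[Proof of Lemma~\ref{lem:eight}]
By \eqref{eqn:euler} and duality, the form $\sigma_5$ takes the value $2$ on $z_1z_4$ and $z_1z_1z_3$, the value $-\frac{11}{2}$ on $z_2z_3$ and $z_1z_2z_2$, and the value $1$ on $z_5$ and $z_1z_1z_1z_2$. The Lie polynomials of degree $5$ form a space of dimension $6$, and these values determine
\[
\sigma_5=Z_4+2[Z_0,Z_3]+\tfrac12[Z_1,Z_2]+2[Z_0,[Z_0,Z_2]]+\tfrac32[Z_1,[Z_0,Z_1]]+[Z_0,[Z_0,[Z_0,Z_1]]]\,.
\]
Substituting in \eqref{eqn:cl}, we obtain
\begin{align*}
c_5={}&(u-v)^4+M_1\big(2u^3+2v^3-\tfrac12u^2v-\tfrac12uv^2\big)+\big(2M_1^2-\tfrac{11}{2}M_2\big)(u^2+v^2)\\
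&+(2M_2-3M_1^2)uv+\big(\tfrac92M_3-M_1M_2+M_1^3\big)(u+v)\\
&-3M_4-M_1M_3+2M_2^2-2M_1^2M_2\,.
\end{align*}
Put $\nu_j(v)=\mu_y\big(y^jc_5(y,v)\big)$. By \eqref{eqn:c3} and \eqref{eqn:dN},
\begin{equation}\label{eqn:d8}
d_8=A(u,v)-A(v,u)+\big(r_3(u)-r_3(v)\big)c_5-\big(r_5(u)-r_5(v)\big)c_3\,,
\end{equation}
where
\[
A(u,v)=\nu_2(v)+(M_1-2u)\nu_1(v)+(u^2+M_1u-2M_2)\nu_0(v)\,.
\]
Now set $x=1$, so that $M_{ph}=1/h!$ and all other $M_k$ vanish.

For $p=1$ we have $r_3=-u^2$, $r_5=-u^4$, $\nu_0=v^4-\frac15$, and
\begin{align*}
\nu_1&=\tfrac12v^4+\tfrac13v^3-\tfrac5{24}v^2+\tfrac{19}{80}v-\tfrac{289}{1440}\,,\\
\nu_2&=\tfrac16v^4+\tfrac16v^3-\tfrac{23}{240}v^2+\tfrac{83}{720}v-\tfrac{419}{5040}\,.
\end{align*}
For $p=2$ we have $r_3=2u$, $r_5=4u^3$, and
\[
\nu_0=-4v^3\,,\qquad\nu_1=v^4-\tfrac52v^2-\tfrac{25}{12}\,,\qquad\nu_2=-2v^3+\tfrac13v\,.
\]
For $p=3$ we have $r_3=0$, $r_5=-6u^2$, and
\[
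\nu_0=6v^2\,,\qquad\nu_1=-4v^3+5\,,\qquad\nu_2=v^4+\tfrac52v\,.
\]
Inserting these in \eqref{eqn:d8} gives the three stated polynomials.
\end{proof}

\section{Applications to polylogarithms and to mixed exponents}\label{sec:applications}

\subsection{Classical polylogarithms}

\begin{proof}[Proof of Corollary~\ref{cor:polylog}]
An algebraic relation involves only finitely many $\alpha$, which lie in some number field $F\subset\C$. The motivic periods of the category $\MT(F)$ of mixed Tate motives over $F$ form an integral domain $\mathcal P$ containing $\cH$. The Lie algebra of the motivic Galois group of $\MT(F)$ surjects onto that of $\MT(\Z)$ \cite{DG}. So each $\partial_\ell$ extends to a derivation of $\mathcal P$ given by a Lie algebra element of weight $\ell$, and then to the fraction field of $\mathcal P$.

The coaction on a classical polylogarithm \cite{Goncharov} is
\[
\Delta\Li_k^{\mathfrak m}(\alpha)=\Li_k^{\mathfrak a}(\alpha)\otimes1+\sum_{j=0}^{k-1}\frac{\log^{\mathfrak a}(\alpha)^j}{j!}\otimes\Li^{\mathfrak m}_{k-j}(\alpha)\,,
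\]
where $\mathfrak a$ marks the corresponding functions on the unipotent Galois group. For $j\geq2$ the left factor in the sum is a product. Hence $\partial_\ell\Li_k^{\mathfrak m}(\alpha)$ is a constant for every $\ell\geq3$.

The field $\mathcal K$ generated by the $\Li_k^{\mathfrak m}(\alpha)$ with $\alpha\in F$ is therefore stable under the $\partial_\ell$, and is killed by their commutators. In characteristic zero, both properties pass to the algebraic closure of $\mathcal K$ in the fraction field of $\mathcal P$. So an obstructed element cannot be algebraic over $\mathcal K$, and Propositions~\ref{prop:p1} and~\ref{prop:p2} give the first assertion. The second follows, since the period conjecture says that the period map is injective on $\mathcal P$.
\end{proof}

\subsection{Mixed exponents}
The results of Section~\ref{sec:action} apply to all Euler sums. In many cases the smallest exponent already produces an obstruction.

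\begin{prop}\label{prop:mixed}
Let $m\geq2$ and $p=\min(p_1,\ldots,p_m)$. Then $\cS^\theta(p_1,\ldots,p_m;q)$ is obstructed, and hence not reducible, in each of the following cases:
\begin{enumerate}[\upshape i)]
\item $p\geq2$, $p\neq q$, and $p+q\geq8$ is even;
\item $p,q\geq3$, $p+q$ is odd, and either $q>p$ or no $p_i$ is equal to $p+1$.
\end{enumerate}
In particular this holds whenever $3\leq p<q$.
\end{prop}
\begin{proof}
Set $t_j=0$ unless $j$ is one of the $p_i$, and let $f=M^\theta s^q$. In the two cases, Lemma~\ref{lem:linear} gives respectively
\[
K_{p+q}f=\omega_{0,p-1,q-1}\,t_pM\,,\qquad K_{p+q+1}f=\omega_{1,p-1,q-1}\,t_p\,aM+\omega_{0,p,q-1}\,t_{p+1}M\,.
\]
By \eqref{eqn:period}, every monomial in the remaining variables has a positive coefficient in $\per E(M)$. If $p\geq3$, every non-constant monomial has a positive coefficient in $\per E(aM)$.

This proves i), as $\omega_{0,p-1,q-1}\neq0$. In ii), the number $\omega_{1,p-1,q-1}$ has sign $(-1)^q$, and $\omega_{0,p,q-1}$ is a positive multiple of $(-1)^q(q-p-1)$. Under our hypothesis, the second term is thus either absent or of the same sign as the first. Since $m\geq2$, the first term contributes to the coefficient of $t_{p_1}\cdots t_{p_m}$ in $\per E(K_{p+q+1}f)$. This coefficient is therefore non-zero, and we conclude by \eqref{eqn:defS} and \eqref{eqn:K}.
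\end{proof}

\begin{remark}
For arbitrary exponents, the coefficients of $K_Nf$ need not have constant sign. The classification of all reducible Euler sums with mixed exponents remains open.
\end{remark}

\end{document}
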